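\documentclass{amsart}

\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\usepackage{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title{Undecidability of the Existence Problem for Fold Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that for every $m \geq 5$ no algorithm decides whether a closed simply connected manifold admits a fold map into $\R^{m}$, even if the manifold has dimension $m+1$.
The existence problem for fold maps turns out to be unsolvable in every odd relative dimension, whereas known results solve it in every even one.
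In relative dimensions congruent to $1$ modulo $4$, we also show that Saeki's existence problem for fold maps with index constraints is unsolvable for every admissible set of indices.

The proofs combine Ando's $h$-principle, the self-intersection class of the fold locus, and a new quadratic relation carried by folds of middle index.
As an application, we find manifolds on which a rational Pontrjagin class forces every fold map to have folds that cannot be cooriented.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The elimination of singularities is among the oldest themes of global singularity theory.
Every closed manifold carries a Morse function, and by work of Thom and Levine \cite{lev} a closed connected manifold has a generic map to the plane without cusps exactly when its Euler characteristic is even.
For a target of arbitrary dimension, the role of Morse functions is played by \emph{fold maps}.
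These are the smooth maps $M^{n} \rightarrow \R^{m}$, $n \geq m$, whose singular points all have a normal form
\begin{displaymath}
(t_{1}, \dots, t_{m-1}, x_{1}, \dots, x_{q}) \mapsto (t_{1}, \dots, t_{m-1}, -x_{1}^{2} - \dots - x_{i}^{2} + x_{i+1}^{2} + \dots + x_{q}^{2}),
\end{displaymath}
where $q = n-m+1$.
The number $\max\{i, q-i\}$ is the \emph{absolute index} of the point.
We speak of a \emph{definite} fold if it equals $q$, and of a fold of \emph{middle index} if it equals $q/2$.
The \emph{existence problem} asks which closed $n$-manifolds admit a fold map into $\R^{m}$.

The $h$-principles of Eliashberg \cite{eli} and Ando \cite{ando} translate this problem into homotopy theory, with an outcome that depends on the parity of the \emph{relative dimension} $n-m$.
If $n-m$ is even, then a fold map exists if and only if the stable tangent bundle is represented by a bundle of rank $q$.
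If $n-m$ is odd, then this condition is only sufficient, because folds of middle index need not be coorientable.
Here, criteria in terms of characteristic classes have been obtained for targets of dimension three, and in a number of cases four, by Saeki \cite{sae4}, Sadykov \cite{sad}, and Sadykov, Saeki and Sakuma \cite{sss}.
For general targets, an obstruction is due to Ohmoto, Saeki and Sakuma \cite{oss}.

Less is known when the indices are prescribed, since the $h$-principles do not control them.
Saeki raised the existence problem in this form in \cite[Problem 5.13]{sae3}.
Our starting point was Wrazidlo's work on bordism of constrained Morse functions \cite{wra}, which gives a partial answer for maps into the plane.
The most restrictive case is that of \emph{special generic maps}, whose folds are all definite.
The problem of determining the Euclidean spaces that receive such a map from a given manifold goes back to \cite[Problem 5.3]{sae2}.

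\par\medskip
In this paper we show that none of these problems has an algorithmic solution.
The fundamental group plays no part in this, as all our examples are simply connected.
Our first main result concerns fold maps without constraints.

\begin{theorem}\label{theorem unconstrained}
Let $n > m \geq 2$ be integers which satisfy one of the following conditions:
\begin{enumerate}[(i)]
\item $n-m \equiv 1 \bmod 4$ and $n \leq 2m-4$;
\item $n-m \equiv 3 \bmod 4$ and $3n \leq 4m-9$.
\end{enumerate}
Then no algorithm decides whether a given closed simply connected $n$-manifold admits a fold map into $\R^{m}$.
\end{theorem}

Part (i) includes all pairs $(n,m) = (m+1,m)$ with $m \geq 5$.
In particular, it applies to simply connected $6$-manifolds and the target $\R^{5}$.
On the other hand, it follows from known results that an algorithm exists whenever $n-m$ is even or $n \geq 2m-1$ (see \Cref{proposition decidable}).
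Thus, in a fixed relative dimension, \emph{the existence problem is solvable for all targets if and only if the relative dimension is even}.
Moreover, the bound in part (i) is within two of being optimal.

The proof is a reduction from Hilbert's tenth problem.
The encoding of quadratic equations by Whitehead products is taken from \v{C}adek, Kr\v{c}\'{a}l, Matou\v{s}ek, Vok\v{r}\'{i}nek and Wagner \cite{ckmvw}.
The closest earlier result is the theorem of Manin and Weinberger \cite{mw} that immersibility is undecidable in a range of even codimensions, which rests on the fact that a top Pontrjagin class is the square of an Euler class.
Part (i) follows their strategy, using the obstruction of \cite{oss} and a surgery construction which brings the dimension down to the stated bound.

Part (ii) needs a different idea.
In these dimensions, folds of middle index can absorb the Pontrjagin class $p_{q/2}$, which then need not be a square (see \Cref{corollary nontame}).
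We prove that they impose a new relation instead.
In the absence of cohomology of lower degree, it says that $-4p_{q/2}^{2}$ is the square of an integral class (see \Cref{theorem obstruction}).
We then use rational homotopy theory to show that solutions of this equation give rise to fold maps (see \Cref{proposition whitehead}).

Our second main result concerns index constraints.
Every fold map of a closed manifold into $\R^{m}$ has definite folds.
We therefore call a set $I \subset \{\lceil q/2 \rceil, \dots, q\}$ \emph{admissible} if $q \in I$.

\begin{theorem}\label{theorem constrained}
Let $n-m$ be positive and odd, and let $m \geq 4(n-m)+5$.
Let $I$ be an admissible set.
If $n-m \equiv 3 \bmod 4$, then suppose that $q/2 \notin I$.
Then no algorithm decides whether a given closed $(n-m)$-connected $n$-manifold admits a fold map into $\R^{m}$ all of whose absolute indices lie in $I$.
\end{theorem}

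The theorem covers special generic maps in every odd relative dimension.
For $n-m \equiv 1 \bmod 4$, it also covers all index constraints of the type studied in \cite{wra}.
No $h$-principle is needed for its proof, because each of our manifolds admits either a special generic map or no fold map with indices in $I$ at all.
Applications, and the cases which we leave open, are collected in \Cref{section applications}.

\subsection*{Notation}
Manifolds and fold maps are smooth of class $C^{\infty}$.
We always write $q = n-m+1$.
The symbol $\cong_{s}$ denotes stable isomorphism of vector bundles, and $D(\nu)$ and $S(\nu)$ are the disc and sphere bundles of $\nu$.
The Euler class $e(\nu)$ is taken with coefficients twisted by the orientation character of $\nu$.
Cup products are written by juxtaposition.

\section{Quadratic Systems and Test Complexes}\label{section quadratic}

Manifolds are given to an algorithm in one of the finite encodings discussed in \cite{mw}.
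We use only two features of these.
First, the encodings of compact manifolds can be enumerated, and every diffeomorphism type occurs.
Second, an encoding allows one to compute a triangulation and a simplicial approximation of a classifying map of the tangent bundle.

Cohomology rings of finite complexes and induced homomorphisms are computable.
If a finite complex is simply connected, or if two simplicial maps are homotopic, then this can be confirmed by a finite certificate.
The same therefore holds for homotopy equivalences and for stable isomorphisms of bundles.
Hence, an object which is specified by conditions of these kinds can be found by exhaustive search, once it is known to exist.
We call this the \emph{search principle}.

\begin{definition}
A \emph{quadratic system} $(Q,b)$ consists of integral quadratic forms
\begin{displaymath}
Q_{j}(x) = \sum_{1 \leq a \leq a' \leq s} Q_{j}^{aa'} x_{a} x_{a'}, \qquad j = 1, \dots, t,
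\end{displaymath}
and integers $b_{1}, \dots, b_{t}$.
A \emph{solution} is a vector $x \in \Q^{s}$ with $Q_{j}(x) = b_{j}$ for all $j$.
The system is \emph{normalized} if its first equation is $x_{1}^{2} = 1$.
\end{definition}

By Matiyasevich's theorem \cite{mat}, no algorithm decides whether an integer polynomial has an integral zero.
We need a form of this fact which tolerates bounded denominators.

\begin{lemma}\label{lemma diophantine}
Fix an integer $N \geq 1$.
There is an algorithm which assigns to every integer polynomial $F$ a normalized quadratic system with the following properties:
\begin{enumerate}[(a)]
\item If $F$ has an integral zero, then the system has an integral solution.
\item If the system has a solution in $\frac{1}{N}\Z^{s}$, then $F$ has an integral zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $F = \sum_{\mu} c_{\mu} \mu$ as a sum of monomials in variables $u_{i}$, and choose $l \geq 1$ with $2^{l} > N$.
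Let $\Lambda$ be a finite set of monomials which is closed under division and contains all monomials of $F$ and all $u_{i}^{l}$.
Take one variable $x_{\mu}$ for each $\mu \in \Lambda$, and impose the equations
\begin{displaymath}
x_{1}^{2} = 1, \qquad x_{1} x_{\mu u_{i}} - x_{\mu} x_{u_{i}} = 0 \quad (\mu u_{i} \in \Lambda), \qquad x_{1} \sum_{\mu} c_{\mu} x_{\mu} = 0.
\end{displaymath}
Property (a) is clear.
Given a solution in $\frac{1}{N}\Z^{s}$, we may change all signs to achieve $x_{1} = 1$.
Then $x_{\mu} = \mu(u)$ for a rational zero $u$ of $F$.
The $l$-th power of the denominator of $u_{i}$ divides $N$, so $u_{i}$ is an integer.
\end{proof}

Fix an even integer $d \geq 2$.
Let $\iota_{1}, \dots, \iota_{s}$ be the inclusions of the summands of a wedge of $s$ copies of $S^{d}$.
The \emph{test complex} $X_{Q}$ is obtained from this wedge by attaching, for $j = 1, \dots, t$, a $2d$-cell along the sum of Whitehead products
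\begin{displaymath}
\sum_{a \leq a'} Q_{j}^{aa'} [\iota_{a}, \iota_{a'}].
\end{displaymath}
We identify $H^{d}(X_{Q}; \Z)$ with $\Z^{s}$.
The test complex of the single form $x_{1}^{2}$ is $J = S^{d} \cup_{[\iota, \iota]} e^{2d}$.
As $[\iota,\iota]$ has Hopf invariant $\pm 2$, the generators $\theta \in H^{d}(J;\Z)$ and $\omega \in H^{2d}(J;\Z)$ satisfy $\theta^{2} = 2\omega$ for a suitable orientation of the top cell.
We orient the top cells of $X_{Q}$ by the same convention, and write $\omega_{1}, \dots, \omega_{t}$ for the dual basis of $H^{2d}(X_{Q};\Z)$.

\begin{lemma}\label{lemma test complex}
The test complex has the following properties:
\begin{enumerate}[(i)]
\item For every $x \in \Z^{s}$ there is a cellular map $g_{x} \colon X_{Q} \rightarrow J$ with $g_{x}^{\ast}\theta = x$ and $g_{x}^{\ast}\omega = \sum_{j} Q_{j}(x) \omega_{j}$.
In particular, $x^{2} = 2 \sum_{j} Q_{j}(x) \omega_{j}$.
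\item Let $\alpha, \beta \in \pi_{d}(Y)$ satisfy $[\alpha, \beta] = 0$ and $[\alpha, \alpha] = [\beta, \beta]$.
If $y, z \in \Z^{s}$ satisfy $Q_{j}(y) + Q_{j}(z) = 0$ for all $j$, then there is a map $X_{Q} \rightarrow Y$ which sends each $\iota_{a}$ to $z_{a}\alpha + y_{a}\beta$.
\item If $4$ divides $d$, then stable vector bundles over $X_{Q}$ are determined by their Pontrjagin classes.
\end{enumerate}
\end{lemma}

\begin{proof}
The Whitehead product on $\pi_{d}$ is bilinear, and it is symmetric because $d$ is even.
Hence, the map $\iota_{a} \mapsto x_{a}\iota$ sends the $j$-th attaching map to $Q_{j}(x)[\iota,\iota]$.
It therefore extends with degree $Q_{j}(x)$ over the $j$-th cell, which proves (i).
In (ii), the $j$-th attaching map is sent to $(Q_{j}(z) + Q_{j}(y))[\alpha,\alpha] = 0$.

For (iii), recall that $p_{i}$ is injective on $\pi_{4i}(BO) \cong \Z$.
A stable bundle with trivial Pontrjagin classes is thus trivial on the $d$-skeleton.
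So it is pulled back from the wedge of $2d$-spheres obtained by collapsing this skeleton, and it is trivial there as well.
Now apply this to the difference of two bundles, noting that $H^{\ast}(X_{Q};\Z)$ is torsion free.
\end{proof}

The next lemma transfers the equations to manifolds whose dimension is only slightly larger than that of $X_{Q}$.

\begin{lemma}\label{lemma manifold}
Let $n' \geq 2d+2$, and let $\xi$ be a stable vector bundle over $X_{Q}$.
One can effectively find a closed simply connected oriented $n'$-manifold $M$, a map $f \colon M \rightarrow X_{Q}$ with $TM \cong_{s} f^{\ast}\xi$, classes $u_{1}, \dots, u_{t} \in H^{n'-2d}(M;\Z)$, and an integer $D \neq 0$ such that:
\begin{enumerate}[(a)]
\item $\langle f^{\ast}(\omega_{i}) \, u_{j}, [M] \rangle = D \delta_{ij}$ for all $i, j$.
\item Every class in $H^{i}(M;\Z)$ with $0 < i < d$ annihilates all $u_{j}$.
\item Every class in $H^{d}(M;\Z)$ is the sum of a class $f^{\ast}x$, $x \in \Z^{s}$, and a class which annihilates all $u_{j}$.
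\end{enumerate}
\end{lemma}

\begin{proof}
By the search principle, it suffices to prove existence.
Let $Y$ be a wedge of $t$ spheres of dimension $n'-2d \geq 2$.
Consider the bordism group of closed $n'$-manifolds equipped with a map to $X_{Q} \times Y$ and a stable isomorphism of the tangent bundle with the pullback of $\xi$.
By the Pontrjagin-Thom construction and Serre's finiteness theorem, this group is rationally isomorphic to $H_{n'}(X_{Q} \times Y;\Q)$.
Let $\zeta$ be the sum over $j$ of the product of the $j$-th top cell of $X_{Q}$ with the $j$-th sphere of $Y$.
Then $D\zeta$ is represented by such a manifold $M$ for some $D \neq 0$.

By surgery below the middle dimension \cite[Theorem 1.2]{wall2}, we can make the map $M \rightarrow X_{Q} \times Y$ $\lfloor n'/2 \rfloor$-connected without changing its bordism class.
Since $\lfloor n'/2 \rfloor \geq d+1$, the manifold $M$ is then simply connected, and
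\begin{displaymath}
H^{i}(M;\Z) \cong H^{i}(X_{Q};\Z) \oplus H^{i}(Y;\Z), \qquad 0 < i \leq d.
\end{displaymath}
Let $u_{j}$ be the pullback of the generator belonging to the $j$-th sphere of $Y$.
Property (a) holds by the choice of $\zeta$.
Properties (b) and (c) hold because products of classes of positive degree vanish in $H^{\ast}(Y;\Z)$.
\end{proof}

\section{Preliminaries on Fold Maps}\label{section fold maps}

Let $F \colon M^{n} \rightarrow \R^{m}$ be a fold map on a closed manifold.
Its singular locus $S$ is a closed submanifold of dimension $m-1$, on which $F$ is an immersion.
Over $S$ we have the kernel bundle $K$ of $dF$, which has rank $q$, and the cokernel line bundle $L$.
They satisfy
\begin{equation}\label{equation splitting}
TM|_{S} \cong TS \oplus K, \qquad TS \oplus L \cong S \times \R^{m}.
\end{equation}
The Hessian of $F$ is a non-degenerate symmetric form on $K$ with values in $L$.
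On a component whose absolute index is not $q/2$, we can orient $L$ by requiring the Hessian to have more positive than negative eigenvalues.
The map $F$ is called \emph{tame} if $L$ is trivial on all of $S$.
Thus, fold maps without folds of middle index are tame.

\subsection{Ando's $h$-Principle}

A \emph{fold structure} on a vector bundle $E$ of rank $n$ is a pair of continuous bundle maps $A \colon E \rightarrow \R^{m}$ and $H \colon \operatorname{Sym}^{2} E \rightarrow \R^{m}$ with the following property.
At every point, either $A$ is surjective, or $A$ has corank one and $H$ induces a non-degenerate form on $\ker A$ with values in $\operatorname{coker} A$.
After the choice of a Riemannian metric, fold structures on $TM$ correspond to sections of the bundle of $2$-jets that consist of regular jets and fold jets.

\begin{theorem}[Ando \cite{ando}]\label{theorem ando}
Let $n \geq m \geq 2$, and let $M^{n}$ be a closed manifold.
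\begin{enumerate}[(i)]
\item $M$ admits a fold map into $\R^{m}$ if and only if $TM$ has a fold structure.
\item If $TM$ is stably isomorphic to a bundle of rank $q$, or equivalently, if there is a bundle epimorphism $TM \oplus \R \rightarrow M \times \R^{m}$, then $M$ admits a fold map into $\R^{m}$.
\end{enumerate}
\end{theorem}

Conversely, a tame fold map yields such an epimorphism, by adding to $dF$ an extension of a non-vanishing section of $L$ (compare \cite{sae0}).
Hence, the condition in (ii) is also necessary when $q$ is odd.

\subsection{The Self-Intersection Class}\label{subsection self-intersection}

For the rest of \Cref{section fold maps}, let $q$ be even.
If $i \colon S \rightarrow M$ is the inclusion of a closed submanifold with normal bundle $\nu$ of rank $q$, then we have the Gysin map $i_{!}$.
It is defined on cohomology of $S$ twisted by the orientation character of $\nu$, and it satisfies
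\begin{equation}\label{equation gysin}
i_{!}(a) \, x = i_{!}(a \, i^{\ast}x), \qquad i_{!}(a) \, i_{!}(a') = i_{!}(e(\nu) \, a a').
\end{equation}
The same applies to the zero section of a disc bundle.

Let $B$ be a CW complex with Euclidean vector bundles $K$ and $L$ of ranks $q$ and $1$, and put $\nu = \operatorname{Hom}(K,L)$.
Over $S(\nu)$, the tautological homomorphism $v \colon K \rightarrow L$ is surjective, so that $K \cong \ker v \oplus L$.
Use a classifying map of $\ker v$ to form the homotopy pushout
\begin{equation}\label{equation pushout}
BO(q-1) \cup_{S(\nu)} D(\nu).
\end{equation}
The universal bundle on $BO(q-1)$ and the stable bundle $K-L$ on $D(\nu)$ glue to a stable bundle $\tau$ on this space.
We write $\mathcal{U}$ for the space \eqref{equation pushout} in the universal case $B = BO(q) \times BO(1)$.

\begin{lemma}\label{lemma universal}
In $H^{\ast}(\mathcal{U};\Q)$ we have $p_{q/2}(\tau) = i_{!}e(\nu)$, and $p_{j}(\tau) = 0$ for $j > q/2$.
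Here, $i$ is the inclusion of the zero section.
\end{lemma}

\begin{proof}
As $q$ is even, $w_{1}(\nu) = w_{1}(K)$.
A class which vanishes on $BO(q-1)$ is therefore of the form $i_{!}a$, where $a$ lies in the twisted cohomology $e(\nu) \cdot \Q[p_{1}(K), \dots, p_{q/2}(K)]$ of $B$.
Its restriction to the zero section is $e(\nu) a$.
Since $e(\nu)^{2} = p_{q/2}(K)$, this restriction is non-zero unless $a = 0$.
So a class is zero as soon as it vanishes both on $BO(q-1)$ and on the zero section.
This applies to $p_{q/2}(\tau) - i_{!}e(\nu)$, and to $p_{j}(\tau)$ for $j > q/2$.
\end{proof}

We obtain the rational form of a formula of Ohmoto, Saeki and Sakuma \cite{oss}.

\begin{corollary}\label{corollary self-intersection}
Let $F \colon M^{n} \rightarrow \R^{m}$ be a fold map on a closed manifold, and let $\nu$ be the normal bundle of its singular locus $i \colon S \rightarrow M$.
Then $p_{q/2}(M) = i_{!}e(\nu)$ in $H^{2q}(M;\Q)$.
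\end{corollary}

\begin{proof}
Regard $L$ as the orthogonal complement of $\operatorname{im} dF$ in $\R^{m}$, and extend it to a subbundle of $\R^{m}$ over a small tubular neighborhood $N$ of $S$.
The composition of $dF$ with the projection to $L^{\perp}$ is surjective on $N$, and its kernel extends $K$.
Thus $TN \cong K \oplus L^{\perp}$.
The restriction $v = dF|_{K}$ is a section of $\operatorname{Hom}(K,L)$.
By the normal form of a fold, $v$ is transverse to the zero section and vanishes exactly on $S$.
After shrinking $N$, we may therefore identify $N$ with $D(\operatorname{Hom}(K,L)|_{S})$ in such a way that $v$ is the tautological section.
Outside $S$ we have $TM \cong \ker dF \oplus \R^{m}$, and $\ker dF = \ker v$ on $N \setminus S$.
These data define a map $M \rightarrow \mathcal{U}$ which pulls $\tau$ back to $TM$, and which is transverse to the zero section with preimage $S$.
Now apply \Cref{lemma universal}.
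\end{proof}

\subsection{A Relation Carried by Folds of Middle Index}

Part (i) of the following theorem is essentially contained in \cite{oss}.
Part (ii) is the new obstruction.

\begin{theorem}\label{theorem obstruction}
Let $q$ be even, and let $F \colon M^{n} \rightarrow \R^{m}$ be a fold map on a closed oriented manifold.
\begin{enumerate}[(i)]
\item If $F$ is tame, or if $q \equiv 2 \bmod 4$, then there is a class $x \in H^{q}(M;\Z)$ with $x^{2} = p_{q/2}(M)$ in $H^{2q}(M;\Q)$.
\item Let $q \equiv 0 \bmod 4$, and let $\mathfrak{a} \subset H^{\ast}(M;\Q)$ be the ideal generated by the groups $H^{i}(M;\Q)$ with $0 < i < 2q$.
Then there is a class $y \in H^{2q}(M;\Z)$ with
\begin{displaymath}
y^{2} + 4 \, p_{q/2}(M)^{2} \in \mathfrak{a}.
\end{displaymath}
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{equation splitting}, the normal bundle $\nu \cong K$ of the singular locus has the same orientation character as $L$.
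Write $S = S' \sqcup S''$, where $S'$ is the union of the components on which $L$ is trivial.
Orient the normal bundle of $S'$, and let $x \in H^{q}(M;\Z)$ be the class dual to $S'$.
From now on, $i$ denotes the inclusion of $S''$, and $\epsilon$ denotes the Euler class of its normal bundle.
Put $z = i_{!}\epsilon$.
By \Cref{corollary self-intersection} and \eqref{equation gysin}, we have
\begin{equation}\label{equation x and z}
p_{q/2}(M) = x^{2} + z \quad \text{in } H^{2q}(M;\Q).
\end{equation}

All points of $S''$ have middle index.
Let $\pi \colon \widetilde{S} \rightarrow S''$ be the double cover given by the unit vectors of $L$.
Over $\widetilde{S}$ the Hessian is real valued, and its positive and negative eigenspaces give a splitting $\pi^{\ast}K = K_{+} \oplus K_{-}$ into bundles of rank $q/2$.
The deck transformation interchanges $K_{+}$ and $K_{-}$.
Rationally, $\pi^{\ast}$ identifies the untwisted cohomology of $S''$ with the invariant classes, and the twisted cohomology with the anti-invariant classes.

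$(i)$
If $F$ is tame, then $S''$ is empty.
If $q/2$ is odd, then $\pi^{\ast}\epsilon = \pm e(K_{+})e(K_{-})$ is a torsion class.
In both cases $z = 0$, and the claim follows from \eqref{equation x and z}.

$(ii)$
Write $q = 4r$ and $p_{j} = p_{j}(M)$.
On $S''$, consider the rational classes
\begin{displaymath}
\sigma_{j} = p_{j}(K_{+}) + p_{j}(K_{-}), \qquad a_{j} = p_{j}(K_{+}) - p_{j}(K_{-}),
\end{displaymath}
of which the first is untwisted and the second is twisted.
Both vanish for $j > r$.
The class $a_{j}$ comes from an integral twisted class, namely the transfer of $p_{j}(K_{+})$.
Hence, $y_{j} = i_{!}a_{j}$ comes from $H^{q+4j}(M;\Z)$.

By \eqref{equation splitting}, we have $p(K_{+})p(K_{-}) = i^{\ast}p(M)$ rationally.
Equivalently,
\begin{equation}\label{equation total}
(2 + \sigma_{1} + \dots + \sigma_{r})^{2} = 4 \, i^{\ast}p(M) + (a_{1} + \dots + a_{r})^{2}.
\end{equation}
For $1 \leq j \leq r$, the part of \eqref{equation total} of degree $4j$ reads
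\begin{displaymath}
4\sigma_{j} + \sum_{0<l<j} \sigma_{l}\sigma_{j-l} = 4 \, i^{\ast}p_{j} + \sum_{0<l<j} a_{l}a_{j-l}.
\end{displaymath}
By induction, $\sigma_{r}$ lies in the ideal of $H^{\ast}(S'';\Q)$ generated by the classes $i^{\ast}p_{j}$ with $1 \leq j \leq r$ and the products $a_{l}a_{l'}$ with $1 \leq l, l' < r$.
For any $w \in H^{\ast}(S'';\Q)$, the formulas \eqref{equation gysin} give
\begin{displaymath}
i_{!}(\epsilon \, w \, i^{\ast}p_{j}) = p_{j} \, i_{!}(\epsilon w), \qquad i_{!}(\epsilon \, w \, a_{l}a_{l'}) = y_{l} \, i_{!}(w a_{l'}).
\end{displaymath}
The classes $p_{j}$ with $1 \leq j \leq r$ and $y_{l}$ with $l < r$ have positive degree less than $2q$.
Therefore $i_{!}(\epsilon \sigma_{r}^{2}) \in \mathfrak{a}$.

The part of \eqref{equation total} of degree $8r$ is $\sigma_{r}^{2} = 4 \, i^{\ast}p_{2r} + a_{r}^{2}$.
Multiplying by $\epsilon$ and applying $i_{!}$, we obtain
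\begin{displaymath}
4 z \, p_{2r} + y_{r}^{2} \in \mathfrak{a}.
\end{displaymath}
Finally, $z \equiv p_{2r}$ modulo $\mathfrak{a}$ by \eqref{equation x and z}, because $x \in \mathfrak{a}$.
So $y = y_{r}$ has the required property.
\end{proof}

\subsection{Realizing the Relation}\label{subsection realization}

Let $q = 4r$.
Write $\R^{q} = \R^{2r} \oplus \R^{2r}$, and choose a reflection $R$ of $\R^{2r}$.
Let $G \subset O(q)$ be the group generated by $G_{0} = SO(2r) \times SO(2r)$ and the element
\begin{displaymath}
\varrho(v_{+}, v_{-}) = (Rv_{-}, v_{+}).
\end{displaymath}
Then $G/G_{0} \cong \Z/4$.
Let $K$ be the standard bundle of rank $q$ over $BG$, and put $L = \det K$.
The element $\varrho$ has determinant $-1$, and it changes the sign of the form $|v_{+}|^{2} - |v_{-}|^{2}$.
Hence, this form defines a non-degenerate symmetric form $H_{0}$ on $K$ with values in $L$.

Put $\nu = \operatorname{Hom}(K,L)$ as before.
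Since $\det K = L$, the bundle $\ker v$ over $S(\nu)$ is oriented.
So we can form the following variant of \eqref{equation pushout}:
\begin{displaymath}
\mathcal{B} = BSO(q-1) \cup_{S(\nu)} D(\nu).
\end{displaymath}
It maps to $\mathcal{U}$, and we again write $\tau$ for the induced stable bundle.
The space $\mathcal{B}$ has finitely generated homology groups.
It is simply connected by van Kampen's theorem, because $\pi_{1}(S(\nu)) \rightarrow \pi_{1}(BG)$ is surjective.

\begin{proposition}\label{proposition fold structure}
Let $M'$ be a closed manifold of dimension $n-3$, and let $h \colon M' \rightarrow \mathcal{B}$ be a map with $TM' \cong_{s} h^{\ast}\tau$.
Then $M' \times S^{3}$ admits a fold map into $\R^{m}$.
\end{proposition}

\begin{proof}
Make $h$ transverse to the zero section $BG$.
We may then assume that $N = h^{-1}(D(\nu))$ is a closed tubular neighborhood of the submanifold $S = h^{-1}(BG)$, which is empty or has dimension $m-4$.
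Over $N$ we have the bundles $K$ and $L$, the form $H_{0}$, and a homomorphism $v \colon K \rightarrow L$ which vanishes exactly on $S$.
Over $M' \setminus \operatorname{int} N$ we have a bundle $T$ of rank $q-1$ which agrees with $\ker v$ on $\partial N$.

As $\dim S < m$, we can embed $L$ in $N \times \R^{m}$.
Define a bundle $E$ of rank $n$ over $M'$, together with a homomorphism $A \colon E \rightarrow \R^{m}$, as follows.
Over $N$, let $E = K \oplus L^{\perp}$ and $A = v \oplus \operatorname{id}$.
Over $M' \setminus \operatorname{int} N$, let $E = T \oplus \R^{m}$, and let $A$ be the projection.
The two definitions are glued along $\partial N$ by means of $K \cong \ker v \oplus L$.
Let $H$ be the form $H_{0}$ on the summand $K$, multiplied by a function which equals $1$ on $S$ and has support in $\operatorname{int} N$.
Then $(A,H)$ is a fold structure on $E$.

By construction, $E \cong_{s} h^{\ast}\tau \cong_{s} TM'$.
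The rank of $E$ exceeds $\dim M'$, so $E \cong TM' \oplus \R^{3}$.
As $S^{3}$ is parallelizable, the pullback of $E$ to $M' \times S^{3}$ is the tangent bundle.
The claim follows from \Cref{theorem ando}(i).
\end{proof}

The next result is the homotopy theoretic counterpart of \Cref{theorem obstruction}(ii).

\begin{proposition}\label{proposition whitehead}
There are classes $\alpha, \beta \in \pi_{2q}(\mathcal{B})$ such that
\begin{displaymath}
[\alpha,\beta] = 0, \qquad [\alpha,\alpha] = [\beta,\beta], \qquad \langle p_{2r}(\tau), \alpha \rangle > 0, \qquad \langle p_{2r}(\tau), \beta \rangle = 0.
\end{displaymath}
\end{proposition}

\begin{proof}
The ring $H^{\ast}(BG_{0};\Q)$ is the polynomial ring on the Pontrjagin classes $p_{j}^{\pm}$, $1 \leq j < r$, and the Euler classes $e_{\pm}$ of the two factors.
The element $\varrho$ interchanges $p_{j}^{+}$ and $p_{j}^{-}$, and it acts on the span of $e_{+}$ and $e_{-}$ as a rotation by a right angle.
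Setting all $p_{j}^{\pm}$ and $e_{+}^{2}+e_{-}^{2}$ equal to zero defines a $\Z/4$-equivariant homomorphism
\begin{displaymath}
H^{\ast}(BG_{0};\Q) \rightarrow P = \Q[e_{+}, e_{-}]/(e_{+}^{2}+e_{-}^{2}).
\end{displaymath}
In polynomial degree $l \geq 1$, the ring $P$ has the basis $e_{+}^{l}$, $e_{+}^{l-1}e_{-}$.
There, $\varrho$ has the eigenvalues $(\pm\sqrt{-1})^{l}$.
So the invariants are the parts whose polynomial degree is divisible by $4$.
They are generated by $z = e_{+}^{2}e_{-}^{2}$ and $y = e_{+}^{3}e_{-}$, which have cohomological degree $2q$, subject to the relation $y^{2}+z^{2} = 0$.
Passing to invariants, we obtain a homomorphism
\begin{displaymath}
\varphi \colon H^{\ast}(BG;\Q) \rightarrow \Q[y,z]/(y^{2}+z^{2}), \qquad \varphi(p_{2r}(K)) = z.
\end{displaymath}

We now use Sullivan's algebra $A_{PL}$ of polynomial forms (see \cite[\S\S 10--15]{fht}).
Regard $BG_{0}$ as a regular covering of $BG$.
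By averaging, we can choose cocycle representatives equivariantly for the span of the classes $p_{j}^{\pm}$ and $e_{\pm}$.
This gives an equivariant quasi-isomorphism $H^{\ast}(BG_{0};\Q) \rightarrow A_{PL}(BG_{0})$.
On invariants, it yields a quasi-isomorphism $H^{\ast}(BG;\Q) \rightarrow A_{PL}(BG)$.
The target of $\varphi$ has the minimal model
\begin{displaymath}
\mathcal{M} = \Lambda(y,z,w), \qquad dy = dz = 0, \qquad dw = y^{2}+z^{2}.
\end{displaymath}
Let $\mathcal{M}_{\mathcal{B}}$ be the minimal model of $\mathcal{B}$, and consider the diagram
\begin{displaymath}
\mathcal{M}_{\mathcal{B}} \rightarrow A_{PL}(BG) \stackrel{\simeq}{\longleftarrow} H^{\ast}(BG;\Q) \stackrel{\varphi}{\longrightarrow} \Q[y,z]/(y^{2}+z^{2}) \stackrel{\simeq}{\longleftarrow} \mathcal{M}.
\end{displaymath}
Lifting up to homotopy through the two quasi-isomorphisms, we obtain a morphism $\mathcal{M}_{\mathcal{B}} \rightarrow \mathcal{M}$.
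As $\tau$ restricts to $K-L$ on $BG$, this morphism sends the class $p_{2r}(\tau)$ to $z$.

The space $\mathcal{B}$ is simply connected and of finite type.
So $\pi_{\ast}(\mathcal{B}) \otimes \Q$ is dual to the indecomposables of $\mathcal{M}_{\mathcal{B}}$, and the Whitehead product is dual to the quadratic part of the differential.
Let $\alpha_{0}, \beta_{0} \in \pi_{2q}(\mathcal{B}) \otimes \Q$ be the images of the basis dual to $z, y$.
The formula for $dw$ shows that $[\alpha_{0},\beta_{0}] = 0$ and $[\alpha_{0},\alpha_{0}] = [\beta_{0},\beta_{0}]$.
Moreover, $p_{2r}(\tau)$ takes the values $1$ on $\alpha_{0}$ and $0$ on $\beta_{0}$.
After multiplication by a common positive integer, both classes lift to $\pi_{2q}(\mathcal{B})$, where the two relations hold up to torsion.
A further common multiple satisfies them exactly.
\end{proof}

\section{Proof of \Cref{theorem unconstrained}}\label{section proof unconstrained}

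We begin with two lemmas which turn quadratic systems into stable vector bundles.
The bundles are defined whether or not the system has a solution.
Choices that depend only on $q$ are made once and for all, and become part of the algorithm.

\begin{lemma}\label{lemma tame bundle}
Let $q$ be even, and form test complexes with $d = q$.
There is an integer $c \geq 1$ such that to every quadratic system $(Q,b)$ one can effectively assign a stable vector bundle $\xi$ over $X_{Q}$ with the following properties:
\begin{enumerate}[(a)]
\item $p_{q/2}(\xi) = 2c^{2} \sum_{j} b_{j}\omega_{j}$.
\item If $(Q,b)$ has an integral solution, then $\xi$ is represented by a vector bundle of rank $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The class of $TS^{q}$ in $\pi_{q}(BSO(q))$ is stably trivial and has Euler number $2$.
The group $\pi_{2q-1}(BSO(q))$ is finite, so some positive multiple of this class has trivial Whitehead square.
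That multiple extends to an oriented bundle $V$ of rank $q$ over $J$.
We have $e(V) = c\theta$ for some $c \geq 1$, and hence $p_{q/2}(V) = e(V)^{2} = 2c^{2}\omega$.
As $V$ is stably trivial on $S^{q}$, it is stably the pullback of a bundle $\gamma$ under the collapse map $\kappa \colon J \rightarrow S^{2q}$.

Let $h_{b} \colon X_{Q} \rightarrow S^{2q}$ be constant on the $q$-skeleton and of degree $b_{j}$ on the $j$-th top cell.
Then $\xi = h_{b}^{\ast}\gamma$ satisfies (a).
If $x$ is an integral solution, then $\kappa \circ g_{x}$ is also constant on the $q$-skeleton, and it has the same degrees as $h_{b}$ by \Cref{lemma test complex}(i).
So the two maps are homotopic, and $\xi \cong_{s} g_{x}^{\ast}V$.
\end{proof}

For a normalized system $(Q,b)$ in $s$ variables, we define forms $\widetilde{Q}_{0}, \dots, \widetilde{Q}_{t}$ in $s+1$ variables by
\begin{displaymath}
\widetilde{Q}_{0}(x,w) = x_{1}w, \qquad \widetilde{Q}_{j}(x,w) = Q_{j}(x) - b_{j}w^{2} \quad (1 \leq j \leq t).
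\end{displaymath}
Put $z = (0, \dots, 0, 1) \in \Z^{s+1}$.
For $y = (x,w) \in \Q^{s+1}$, the equations
\begin{equation}\label{equation modified}
\widetilde{Q}_{j}(y) + \widetilde{Q}_{j}(z) = 0, \qquad j = 0, \dots, t,
\end{equation}
say that $x_{1}w = 0$ and $Q_{j}(x) = b_{j}(w^{2}+1)$ for $j \geq 1$.
The case $j = 1$ gives $x_{1}^{2} = w^{2}+1$, so that $x_{1} \neq 0$ and $w = 0$.
Hence, the solutions of \eqref{equation modified} are exactly the vectors $(x,0)$ in which $x$ solves $(Q,b)$.

\begin{lemma}\label{lemma nontame bundle}
Let $q = 4r$, and form test complexes with $d = 2q$.
There is an integer $c \geq 1$ such that to every normalized quadratic system $(Q,b)$ one can effectively assign a stable vector bundle $\xi$ over $X_{\widetilde{Q}}$ with the following properties:
\begin{enumerate}[(a)]
\item $p_{2r}(\xi) = cz$ and $p_{4r}(\xi) = 0$.
\item If $(Q,b)$ has an integral solution, then $\xi \cong_{s} g^{\ast}\tau$ for some map $g \colon X_{\widetilde{Q}} \rightarrow \mathcal{B}$.
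\end{enumerate}
\end{lemma}

\begin{proof}
Whitehead products vanish in the $H$-space $BO$.
So a generator of $\pi_{d}(BO)$ extends to a stable bundle $\xi_{0}$ over $J$, and we may assume that $p_{2r}(\xi_{0}) = c_{0}\theta$ with $c_{0} > 0$.
Let $c_{1} > 0$ be the value of $p_{4r}$ on a generator of $\pi_{2d}(BO)$.
For every positive multiple $l$ of $c_{1}$, the class
\begin{displaymath}
p_{4r}(l\xi_{0}) = l \, p_{4r}(\xi_{0}) + \binom{l}{2} c_{0}^{2}\theta^{2} = l \, p_{4r}(\xi_{0}) + l(l-1)c_{0}^{2}\omega
\end{displaymath}
is divisible by $c_{1}$.
It can thus be cancelled by adding a bundle pulled back from $S^{2d}$.
Consequently, for every positive multiple $c$ of $c_{0}c_{1}$ there is a stable bundle $\xi_{c}$ over $J$ with $p_{2r}(\xi_{c}) = c\theta$ and $p_{4r}(\xi_{c}) = 0$.

Take $\alpha$ and $\beta$ as in \Cref{proposition whitehead}.
After multiplying both by $c_{0}c_{1}$, the number $c = \langle p_{2r}(\tau), \alpha \rangle$ is such a multiple.
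Then $\xi = g_{z}^{\ast}\xi_{c}$ satisfies (a), and it can be found by the search principle.

If $x$ is an integral solution of $(Q,b)$, then $y = (x,0)$ solves \eqref{equation modified}.
By \Cref{lemma test complex}(ii), there is a map $g \colon X_{\widetilde{Q}} \rightarrow \mathcal{B}$ which sends $\iota_{a}$ to $z_{a}\alpha + y_{a}\beta$.
It satisfies $p_{2r}(g^{\ast}\tau) = cz$.
Moreover, $p_{4r}(g^{\ast}\tau) = 0$ by \Cref{lemma universal}, because $4r > q/2$.
The other Pontrjagin classes vanish for degree reasons.
Hence $g^{\ast}\tau \cong_{s} \xi$ by \Cref{lemma test complex}(iii).
\end{proof}

By Matiyasevich's theorem, it now suffices to assign to every integer polynomial $F$, in an effective way, a closed simply connected $n$-manifold $M_{F}$ which admits a fold map into $\R^{m}$ if and only if $F$ has an integral zero.

\par\medskip
$(i)$
The assumptions say that $q \equiv 2 \bmod 4$ and $n \geq 2q+2$.
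Take $c$ from \Cref{lemma tame bundle}, and let $(Q,b)$ be the system assigned to $F$ by \Cref{lemma diophantine} with $N = c$.
Let $\xi$ be the associated bundle over $X_{Q}$.
Apply \Cref{lemma manifold} with $d = q$ and $n' = n$, and call the resulting manifold $M_{F}$.

If $F$ has an integral zero, then $TM_{F} \cong_{s} f^{\ast}\xi$ is stably isomorphic to a bundle of rank $q$.
So $M_{F}$ admits a fold map by \Cref{theorem ando}(ii).

Conversely, suppose that $M_{F}$ admits a fold map.
By \Cref{theorem obstruction}(i), the class $p_{q/2}(M_{F})$ is rationally the square of an integral class.
By \Cref{lemma manifold}(c), this class differs from some $f^{\ast}x$, $x \in \Z^{s}$, by a class which annihilates all $u_{j}$.
We multiply by $u_{j}$ and evaluate on the fundamental class.
In view of \Cref{lemma test complex}(i) and \Cref{lemma manifold}(a), this gives
\begin{displaymath}
2D \, Q_{j}(x) = 2D \, c^{2}b_{j}, \qquad j = 1, \dots, t.
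\end{displaymath}
So $x/c$ is a solution of $(Q,b)$, and $F$ has an integral zero by \Cref{lemma diophantine}(b).

\par\medskip
$(ii)$
The assumptions say that $q = 4r$ and $n-3 \geq 4q+2$.
Take $c$ from \Cref{lemma nontame bundle}, and let $(Q,b)$ be the system assigned to $F$ by \Cref{lemma diophantine} with $N = 2c$.
Let $\xi$ be the associated bundle over $X_{\widetilde{Q}}$.
Apply \Cref{lemma manifold} with $d = 2q$ and $n' = n-3$ to obtain a manifold $M'$, and put $M_{F} = M' \times S^{3}$.
We compose $f$ with the projection to $M'$, and replace each $u_{j}$ by its product with the generator of $H^{3}(S^{3};\Z)$.
By the K\"{u}nneth theorem, properties (a) to (c) of \Cref{lemma manifold} then hold for $M_{F}$.

If $F$ has an integral zero, then $TM'$ is stably pulled back from $\tau$ by \Cref{lemma nontame bundle}(b).
So $M_{F}$ admits a fold map by \Cref{proposition fold structure}.

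Conversely, suppose that $M_{F}$ admits a fold map, and consider the integral class provided by \Cref{theorem obstruction}(ii).
By property (c), it differs from some $f^{\ast}y$, $y \in \Z^{s+1}$, by a class which annihilates all $u_{j}$.
By property (b), the ideal $\mathfrak{a}$ annihilates all $u_{j}$.
Since $p_{2r}(M_{F}) = c f^{\ast}z$, multiplication by $u_{j}$ and evaluation give
\begin{displaymath}
2D \, \widetilde{Q}_{j}(y) + 8D \, c^{2} \, \widetilde{Q}_{j}(z) = 0, \qquad j = 0, \dots, t.
\end{displaymath}
So $y/(2c)$ solves \eqref{equation modified}.
Hence, $(Q,b)$ has a solution in $\frac{1}{2c}\Z^{s}$, and $F$ has an integral zero by \Cref{lemma diophantine}(b).

This finishes the proof of \Cref{theorem unconstrained}.

\par\medskip
For comparison, we record how the positive results quoted in the introduction follow from the literature.

\begin{proposition}\label{proposition decidable}
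Let $n \geq m \geq 2$.
If $n-m$ is even or $n \geq 2m-1$, then there is an algorithm which decides whether a given closed simply connected $n$-manifold admits a fold map into $\R^{m}$.
\end{proposition}

\begin{proof}
Let $n-m$ be even, so that $q$ is odd.
By \Cref{theorem ando}(ii) and its converse, we have to decide whether $TM$ is stably isomorphic to a bundle of rank $q$.
Let $\eta$ be the normal bundle of an embedding of $M$ in Euclidean space, and put $M^{+} = S(\eta \oplus \eta \oplus \R)$.
The stable normal bundle of $M^{+}$ is the pullback of $TM$, and $M^{+} \rightarrow M$ has a section.
So by Hirsch's theorem \cite{hir}, the condition holds if and only if $M^{+}$ immerses in Euclidean space with codimension $q$.
For closed oriented manifolds and odd codimension, this is decidable by \cite{mw}.

Now let $n-m$ be odd and $n \geq 2m-1$, that is, $n \leq 2q-1$.
The space $\Omega$ of fold structures on the vector space $\R^{n}$ is the complement of a closed semialgebraic set of codimension $q+1$ in a Euclidean space.
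Hence, it is $(q-1)$-connected and has finite homotopy type.
By \Cref{theorem ando}(i), we have to decide whether the Gauss map of $M$ lifts to a fixed bundle with fiber $\Omega$ over an oriented Grassmannian.
By \cite{ckv}, lifting problems of this kind with $l$-connected fiber, $l \geq 1$, are decidable for complexes of dimension at most $2l+1$.
We apply this with $l = q-1$.
\end{proof}

\section{Proof of \Cref{theorem constrained}}\label{section proof constrained}

The assumptions say that $q$ is even and $m \geq 4q+1$.
Thus $n \geq 5q$.
We form test complexes with $d = q$.

A \emph{thickening} of $X_{Q}$ will mean a compact $(n+1)$-manifold $P$ with simply connected boundary, together with a homotopy equivalence $P \simeq X_{Q}$.
As $X_{Q}$ is simply connected and $n+1 \geq \max\{6, \, 2\dim X_{Q}+1\}$, we are in the stable range of Wall's classification \cite[\S 5]{wall1}.
There, every stable vector bundle over $X_{Q}$ is the stable tangent bundle of a thickening, and this thickening is unique up to diffeomorphism.

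Take $c$ from \Cref{lemma tame bundle}.
Given an integer polynomial $F$, let $(Q,b)$ be the system of \Cref{lemma diophantine} with $N = c$, and let $\xi$ be the associated bundle over $X_{Q}$.
By the search principle we can find a thickening $P$ with stable tangent bundle $\xi$.
Put $M_{F} = \partial P$.
By Poincar\'{e} duality, $H^{i}(P, M_{F};\Z) \cong H_{n+1-i}(X_{Q};\Z)$ vanishes for $i \leq n-2q$.
Hence, restriction gives isomorphisms
\begin{equation}\label{equation boundary}
H^{i}(X_{Q};\Z) \cong H^{i}(M_{F};\Z), \qquad i \leq 2q.
\end{equation}
In particular, $M_{F}$ is $(q-1)$-connected, where $q-1 = n-m$.

\begin{lemma}\label{lemma special generic}
If $F$ has an integral zero, then $M_{F}$ admits a special generic map into $\R^{m}$.
\end{lemma}

\begin{proof}
We use the standard construction of special generic maps from disc bundles (see \cite{sae1}).
Since $m \geq 4q+1$, a $2q$-dimensional simplicial model of $X_{Q}$ embeds in $\R^{m}$.
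Let $W \subset \R^{m}$ be a smooth compact regular neighborhood of it.
By \Cref{lemma tame bundle}(b), there is a Euclidean bundle $V$ of rank $q$ over $W$ which represents $\xi$.
Choose a smooth function $\rho \colon W \rightarrow [0,\infty)$ whose zero set is $\partial W$, and whose differential does not vanish there.
Then
\begin{displaymath}
P_{V} = \{(w,v) \in V; \; |v|^{2} \leq \rho(w)\}
\end{displaymath}
is a compact manifold of dimension $m+q = n+1$, with boundary given by $|v|^{2} = \rho(w)$.

The projection $\partial P_{V} \rightarrow W \subset \R^{m}$ is a submersion over $\operatorname{int} W$.
Near a point of $\partial W$, we choose coordinates $(w',\rho)$ on $W$ and an isometric trivialization of $V$.
The projection then takes the form $(w',v) \mapsto (w',|v|^{2})$.
So it is a special generic map.

The boundary $\partial P_{V}$ arises from the sphere bundle of $V$ by collapsing each fiber over $\partial W$ to a point.
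Since $q \geq 2$ and $W$ is simply connected, $\partial P_{V}$ is simply connected.
Moreover, $P_{V}$ deformation retracts to $W$, and $TP_{V} \cong_{s} V$ because $W$ is parallelizable.
Thus, $P_{V}$ is a thickening of $X_{Q}$ with stable tangent bundle $\xi$.
By uniqueness, $\partial P_{V}$ is diffeomorphic to $M_{F}$.
\end{proof}

\begin{lemma}\label{lemma converse}
If $M_{F}$ admits a fold map into $\R^{m}$ all of whose absolute indices lie in $I$, then $F$ has an integral zero.
\end{lemma}

\begin{proof}
By the assumption on $I$, either $q \equiv 2 \bmod 4$ or the fold map is tame.
So \Cref{theorem obstruction}(i) and \eqref{equation boundary} provide $x \in \Z^{s}$ with $x^{2} = p_{q/2}(\xi)$.
By \Cref{lemma test complex}(i) and \Cref{lemma tame bundle}(a), this means that $Q_{j}(x) = c^{2}b_{j}$ for all $j$.
Hence, $x/c$ is a solution of $(Q,b)$, and \Cref{lemma diophantine}(b) applies.
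\end{proof}

As $q \in I$, the two lemmas show that $M_{F}$ admits a fold map with absolute indices in $I$ if and only if $F$ has an integral zero.
By Matiyasevich's theorem, this finishes the proof of \Cref{theorem constrained}.

\section{Detecting Non-Tame Fold Maps}\label{section applications}

For $q \equiv 2 \bmod 4$, the class $p_{q/2}$ is rationally a square whether or not a given fold map is tame.
The constructions of \Cref{subsection realization} show that this fails for $q \equiv 0 \bmod 4$.
In particular, the sufficient condition of \Cref{theorem ando}(ii) is then not necessary, even rationally.

\begin{corollary}\label{corollary nontame}
Let $n-m \equiv 3 \bmod 4$ and $3n \leq 4m-9$.
Then there is a closed simply connected $n$-manifold $M$ which admits a fold map into $\R^{m}$, although $p_{q/2}(M)$ is not a square in $H^{\ast}(M;\Q)$.
No fold map $M \rightarrow \R^{m}$ is tame.
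\end{corollary}

\begin{proof}
Let $M = M_{F}$ be the manifold from the proof of \Cref{theorem unconstrained}(ii), where $F$ is any polynomial with an integral zero.
Then $M$ admits a fold map.
Since $\widetilde{Q}_{1}(z) = -1$, we have
\begin{displaymath}
\langle p_{q/2}(M)^{2} \, u_{1}, [M] \rangle = 2Dc^{2} \, \widetilde{Q}_{1}(z) \neq 0.
\end{displaymath}
On the other hand, every class of degree $q$ annihilates $u_{1}$ by \Cref{lemma manifold}(b).
So $p_{q/2}(M)$ is not a square, and the last claim follows from \Cref{theorem obstruction}(i).
\end{proof}

\begin{remark}
Like every reduction from Hilbert's tenth problem, ours also yields independence results.
There is a polynomial $F$ which has no integral zero if and only if ZFC is consistent, and this equivalence is provable in ZFC (see \cite{mat}).
Apply the construction of \Cref{section proof unconstrained} with $(n,m) = (6,5)$.
If ZFC is consistent, then the resulting closed simply connected $6$-manifold admits no fold map into $\R^{5}$, but ZFC does not prove this.
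\end{remark}

\begin{remark}
The following cases are not settled by our results.
\begin{enumerate}[(a)]
\item For $n-m \equiv 1 \bmod 4$, neither \Cref{theorem unconstrained} nor \Cref{proposition decidable} applies when $n \in \{2m-3, 2m-2\}$.
This includes the pair $(n,m) = (4,3)$, for which a criterion is known \cite{sae4, sad}.
\item For $n-m \equiv 3 \bmod 4$, we do not know whether an algorithm exists in the range $(4m-9)/3 < n < 2m-1$.
\item \Cref{theorem constrained} says nothing about even relative dimensions.
For $n-m \equiv 3 \bmod 4$, we also leave open the admissible sets which contain the middle index but omit some other index.
For these, \Cref{theorem obstruction}(ii) still applies, but we lack a substitute for \Cref{theorem ando}(i).
\end{enumerate}
\end{remark}

\end{document}
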